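\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmq}[Thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\Nrd}{\operatorname{Nrd}}

\begin{document}
\title{Derivatives and products of theta constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Jacobi's formula writes the derivative of the odd theta function as a product
of three theta constants. Mumford asked whether every derivative
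$\theta'_{a,b}$ with rational characteristic is a cubic polynomial in theta
constants. We prove that this holds exactly when the order of
$(a-\frac12,b-\frac12)$ in $(\Q/\Z)^2$ is a power of a prime, and that it
always holds if multiples of $\tau$ are allowed as arguments. We also answer
Mumford's next question, on the functions $\theta_{a,b}(0,n\tau)$.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Jacobi's formula}

For $\tau$ in the upper half plane, write $q^t:=e^{i\pi t\tau}$ and
$e(x):=e^{2i\pi x}$. The theta function with characteristic $(a,b)\in\Q^2$ is
$$\textstyle
\theta_{a,b}(z,\tau):=\sum\limits_{x\in a+\Z}q^{x^2}\,e(x(z+b)).
$$
We call $\theta_{a,b}(\tau):=\theta_{a,b}(0,\tau)$ a \emph{theta constant} and
$\theta'_{a,b}(\tau):=\partial_z\theta_{a,b}(0,\tau)$ a \emph{theta derivative}.
They are modular forms of weights $\frac12$ and $\frac32$.
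Jacobi's formula reads
\begin{equation}\label{jacobi}
\theta'_{\frac12,\frac12}
=-\pi\,\theta_{0,0}\,\theta_{0,\frac12}\,\theta_{\frac12,0}
=-2\pi\,\eta^3,
\end{equation}
where $\eta$ is the Dedekind function. In 1983 Mumford asked the following
\cite[p.~117, Question (II)]{Mu}.

\begin{quote}
\emph{Is $\theta'_{a,b}$ a cubic polynomial in the theta constants, for all
rational $a$ and $b$?}
\end{quote}

Two weaker kinds of formulas are known. The first kind allows denominators.
After an example of Farkas and Kra \cite{FK} and the formulas of Matsuda
\cite{Ma3} in small levels, Bernatska and Kopeliovich \cite{BK} wrote every
$\theta'_{a,b}$ as a \emph{rational} function of degree $3$ in theta constants.
It is in this sense that they solve Mumford's problem.
The second kind is polynomial, but allows multiples of $\tau$ as arguments.
Matsuda \cite{Ma1} found such formulas for three characteristics, and Zemel
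\cite{Ze} for $35$ more, all with small denominators.
These works do not decide the question as it was posed.

\subsection{Main results}

The answer is negative, and the characteristics for which it is positive can
be listed.

\begin{Thm}\label{thm1}
Let $a,b\in\Q$ and let $d$ be the order of $(a-\frac12,b-\frac12)$ in
$(\Q/\Z)^2$. Then $\theta'_{a,b}$ is a polynomial, with complex coefficients,
in the theta constants if and only if $d$ is $1$ or a power of a prime.
In this case the polynomial can be chosen homogeneous of degree $3$.
\end{Thm}

\begin{Rmq}
The integer $d$ is the order of the zero of $\theta_{a,b}(\cdot,\tau)$ on the
elliptic curve $\C/(\Z+\Z\tau)$. No bound is imposed on the denominators of the
theta constants that occur in the polynomial.
\end{Rmq}

On the other hand, formulas of the second kind always exist.

\begin{Thm}\label{thm2}
For all $a,b\in\Q$, the function $\theta'_{a,b}(\tau)$ is a finite linear
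combination of products
$\theta_{a_1,b_1}(\tau)\,\theta_{a_2,b_2}(r\tau)\,\theta_{a_3,b_3}(s\tau)$
with $a_j,b_j\in\Q$ and $r,s$ positive integers.
\end{Thm}

The gap between these two theorems leads to Question (III) of \cite{Mu}. It
asks for an expression of $\theta_{a,b}(n\tau)$ in the theta constants, for
instance as a quadratic polynomial divided by a linear one.
Let $R_m$ be the space of functions of $\tau$ that are homogeneous polynomials
of degree $m$ in the theta constants. Let $R_{m+1}/R_m$ be the set of quotients
of an element of $R_{m+1}$ by a non-zero element of $R_m$.
When $n$ is a square, $\theta_{a,b}(n\tau)$ lies in $R_1$.

\begin{Thm}\label{thm3}
Let $n$ be a positive integer which is not a square.\\
$a)$ If $\ell\geq13$ is a prime inert in $\Q(\sqrt{-n})$, then
$\theta_{1/\ell,0}(n\tau)$ is not in $R_2/R_1$.\\
$b)$ If $n$ is a sum of three squares, every $\theta_{a,b}(n\tau)$ is in
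$R_3/R_2$.\\
$c)$ In all cases, every $\theta_{a,b}(n\tau)$ is in $R_4/R_3$.
\end{Thm}

\begin{Rmq}
The degrees in $b)$ are thus the smallest possible. We do not decide whether
$b)$ also holds for $n=4^j(8k+7)$. Nor do we discuss the differential operators
of higher order that Mumford mentions after Question (II).
\end{Rmq}

The proofs of Theorems \ref{thm1} and \ref{thm2} rest on the fact that a
periodic function on $\Q$ has a parity at each prime, and not only a global
parity. The resulting splitting of the unary theta series is that of the Weil
representation, see Gelbart and Piatetski-Shapiro \cite{GPS}.
The way unary theta series arise from ternary forms belongs to the theory of
spinor genera, due to Kneser \cite{Kn} and Schulze-Pillot \cite{SP}, and
extended to lattice cosets by Kane and Kim \cite{KK}.
Propositions \ref{prothree} and \ref{proquat} below are in the spirit of these
works and of Waldspurger's study \cite{Wa} of the theta correspondence.
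We prove them directly, without using any of these results.

\subsection{Examples}

\noindent$\star$ \fbox{$d=2^k$}\; If the denominators of $a$ and $b$ are powers
of $2$, then $\theta'_{a,b}\in R_3$.
\medskip

\noindent$\star$ \fbox{$d=3$}\; One has the classical identity
$\theta'_{\frac12,\frac16}(\tau)=-\pi\,(\eta(\tau)^3+9\,\eta(9\tau)^3)$.
\medskip

\noindent$\star$ \fbox{$d=p$}\; Let $p$ be an odd prime and
$b=\frac12+\frac{2j}{p}$. An even function on $\Z/p\Z$ is a combination of
Gaussian functions, so we can write
$\cos(2\pi jn/p)=\sum_{r=0}^{p-1}c_r\,e(rn^2/p)$ for all $n\in\Z$. Then
$$\textstyle
\theta'_{\frac12,b}(\tau)=-2\pi\sum\limits_{r=0}^{p-1}c_r\,\eta(\tau+8r/p)^3 .
$$
Here and in the previous example, each term is in $R_3$ by \eqref{jacobi} and
Lemma \ref{lemstable}.
\medskip

\noindent$\star$ \fbox{$d=6$}\; This is the first negative case. By
\cite{Ma3} and \cite{BK}, one has
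$$\textstyle
\theta'_{0,\frac13}=-2\sqrt3\,\pi\sum\limits_{n\geq1}(\frac n3)\,n\,q^{n^2}
=-\frac\pi3\;\theta_{\frac12,0}\,\theta_{0,\frac12}\,
\theta_{\frac12,\frac16}^3\,\big/\,\theta_{0,\frac13}^2 .
$$
Theorem \ref{thm1} says that no formula for this function can avoid
denominators. The same holds whenever $a$ and $b$ have odd denominators and are
not both integers.

\subsection{Organization}

Chapter \ref{chapar} sets up the parity at a prime.\\
Chapter \ref{chathree} proves Theorem \ref{thm1} by counting Pythagorean
quadruples.\\
Chapter \ref{chaquat} proves Theorem \ref{thm2} by means of quaternion
algebras.\\
Chapter \ref{chamult} proves Theorem \ref{thm3} by means of imaginary quadratic
fields.

\section{Theta series and parity}\label{chapar}

\begin{quotation}
This chapter splits the span of the theta derivatives into pieces, and shows
that a space of ternary theta series which meets a piece contains all of it.
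\end{quotation}

\subsection{Theta series}

Let $V$ be a finite dimensional vector space over $\Q$. Denote by $\Sc(V)$ the
space of functions $\Phi:V\to\C$ that are supported in a lattice and periodic
under a lattice. When $V$ carries a positive definite quadratic form $Q$, set
$$\textstyle
\theta_\Phi:=\sum\limits_{x\in V}\Phi(x)\,q^{Q(x)}
\qquad\text{and}\qquad
\Theta(V)=\Theta(V,Q):=\{\theta_\Phi\mid\Phi\in\Sc(V)\}.
$$
This space depends only on the isometry class of $V$ over $\Q$. The space
$\Theta(V,tQ)$ consists of the functions $f(t\tau)$ with $f\in\Theta(V,Q)$.
For an orthogonal sum, one has $\Theta(V)\,\Theta(V')\subset\Theta(V\oplus V')$.
We write $\langle r_1,\dots,r_m\rangle$ for the form $\sum r_jx_j^2$ on $\Q^m$.

\begin{Lem}\label{lemstable}
$a)$ The space $\Theta(\langle r_1,\dots,r_m\rangle)$ is spanned by the products
$\prod_j\theta_{a_j,b_j}(r_j\tau)$. In particular
$R_m=\Theta(\langle1,\dots,1\rangle)$.\\
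$b)$ Let $m=\dim V$, $r\in\Q$ and $s\in\Q^*$. If $f$ is in $\Theta(V)$, so are
$f(\tau+r)$, $f(s^2\tau)$ and $(\tau/i)^{-m/2}f(-1/\tau)$.
\end{Lem}

\begin{proof}
$a)$ By finite Fourier inversion, the functions
$$
\ph_{a,b}(x):=\one_{a+\Z}(x)\,e(bx)
$$
span $\Sc(\Q)$. Moreover $\Sc(\Q^m)=\Sc(\Q)^{\otimes m}$.

$b)$ Replace $\Phi$ by $\Phi\,e(rQ/2)$, by $\Phi(\cdot/s)$, and, using the
Poisson formula, by a multiple of its Fourier transform.
\end{proof}

For $\ph\in\Sc(\Q)$, set
$$\textstyle
D_\ph:=\sum\limits_{x\in\Q}x\,\ph(x)\,q^{x^2},
\qquad\text{so that}\qquad
\theta'_{a,b}=2i\pi\,D_{\ph_{a,b}} .
$$
This series depends only on the odd part of $\ph$. The Poisson formula gives
\begin{equation}\label{poisson}
(\tau/i)^{-3/2}\,D_\ph(-1/\tau)=-i\,D_{\widehat\ph}(\tau).
\end{equation}
Here, for $N$ divisible enough, $\widehat\ph$ is supported in $\frac1N\Z$, where
it is given by the finite Fourier transform
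$\widehat\ph(y)=\frac1N\sum_{x\in\Q/N\Z}\ph(x)\,e(xy)$.

\subsection{Parity at a prime}

Let $\A$ be the ring of finite adeles of $\Q$. We identify $\Sc(V)$ with the
space of locally constant functions with compact support on $V\otimes\A$.
Thus $\Sc(\Q)$ is spanned by the products $\bigotimes_p\ph_p$, where $\ph_p$ is
a function on $\Q_p$ which equals $\one_{\Z_p}$ for almost all $p$.
Let $e_p$ be the characters of $\Q_p/\Z_p$ such that $e(r)=\prod_pe_p(r)$ for
$r\in\Q$. The Fourier transform acts on each factor by
$\widehat\ph_p(y)=\int\ph_p(x)\,e_p(xy)\,dx$.

Let $\sigma_p$ be the involution of $\A$ that changes the sign of the $p$-adic
coordinate. A function $\ph$ is \emph{even at $p$} if $\ph\circ\sigma_p=\ph$,
and \emph{odd at $p$} if $\ph\circ\sigma_p=-\ph$.
For a finite set $S$ of primes, we say that $\ph$ has \emph{type $S$} if it is
odd at the primes of $S$ and even at all the others.

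Every $\ph\in\Sc(\Q)$ is uniquely a finite sum $\sum_S\ph_S$ with $\ph_S$ of
type $S$. The odd part of $\ph$ is the sum of the $\ph_S$ for which $|S|$ is
odd.

\subsection{From one function to a whole type}

The next lemma expresses the irreducibility of the pieces of the Weil
representation.

\begin{Lem}\label{lemirr}
Let $V$ be a positive definite ternary space and let $|S|$ be odd.
If $D_\ph\in\Theta(V)$ for one non-zero function $\ph$ of type $S$, then
$D_\psi\in\Theta(V)$ for all functions $\psi$ of type $S$.
\end{Lem}

\begin{proof}
Let $W$ be the space of functions $\psi$ of type $S$ with $D_\psi\in\Theta(V)$.
By Lemma \ref{lemstable} and \eqref{poisson}, it is stable under rational
dilations, under multiplication by $e(rx^2)$ for $r\in\Q$, and under the Fourier
transform.
\medskip

\noindent\textbf{First step.} \emph{$W$ is stable under multiplication by any
locally constant function $g$ on $\A$ which is even at all primes.}

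Let $\psi\in W$ be supported in $\frac1N\Z$. On this lattice, $g(x)$ depends only
on $Nx$ modulo some integer $M$. If two integers satisfy $u^2\equiv u'^2$ mod
$M^2$, then $u\equiv\pm u'$ mod $p^{v_p(M)}$ for each prime $p$. Hence $g(x)$
depends only on $(Nx)^2$ mod $M^2$. It is therefore a linear combination of the
functions $e(jN^2x^2/M^2)$ on this lattice.
\medskip

\noindent\textbf{Second step.} \emph{$W$ contains a non-zero product
$\ph^0=\bigotimes\ph^0_p$ such that $\ph^0_p(0)\neq0$ for all $p\notin S$.}

Write $\ph=\ph_P\otimes\bigotimes_{p\notin P}\one_{\Z_p}$ with $P\supset S$
finite. Choose $u\in\prod_{p\in P}\Q_p^*$ with $\ph_P(u)\neq0$. Multiply $\ph$ by
the indicator function of the set of $x$ such that
$x_p\in\pm u_p+p^k\Z_p$ for all $p\in P$. For $k$ large, the first step shows
that $W$ contains
$$\textstyle
\bigotimes\limits_{p\in P}\big(\one_{u_p+p^k\Z_p}\pm\one_{-u_p+p^k\Z_p}\big)
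\otimes\bigotimes\limits_{p\notin P}\one_{\Z_p},
$$
where the sign is $+$ for $p\notin S$. Take for $\ph^0$ the Fourier transform of
this function.
\medskip

\noindent\textbf{Third step.} Let $\psi$ have type $S$, and let $x\in\A$ with
$\psi(x)\neq0$. Then $x_p\neq0$ for all $p\in S$. Hence the open set
$\{y\in\A\mid\ph^0(yx)\neq0\}$ is not empty: one may take $y_p=0$ for
$p\notin S$. Since $\Q$ is dense in $\A$, this set contains a rational number,
which is not zero because $\ph^0(0)=0$.

By compactness, the support of $\psi$ is covered by the supports
$U_1,\dots,U_k$ of finitely many dilates $\ph^0(s_j\,\cdot)$. These sets are
compact, open and stable under all $\sigma_p$. Let $g_j$ be equal to
$\psi/\ph^0(s_j\,\cdot)$ on $U_j\smallsetminus\bigcup_{i<j}U_i$ and to $0$
elsewhere. Then $g_j$ is even at all primes, and
$\psi=\sum_jg_j\,\ph^0(s_j\,\cdot)$ belongs to $W$.
\end{proof}

\section{Sums of three squares}\label{chathree}

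\begin{quotation}
We determine all the linear combinations of theta derivatives that lie in
$R_3$. Theorem \ref{thm1} is a special case.
\end{quotation}

\subsection{Proof of Theorem \ref{thm1}}

We deduce the theorem from the following criterion, whose proof is postponed to
Section \ref{secprothree}.

\begin{Prop}\label{prothree}
Let $\ph\in\Sc(\Q)$ be odd. Then $D_\ph$ belongs to $R_3$ if and only if $\ph$
has type $\{2\}$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
Modular forms of distinct weights on a congruence subgroup are linearly
independent. So $\theta'_{a,b}$ is a polynomial in the theta constants if and
only if it lies in $R_3$. By Proposition \ref{prothree}, this means that the
components of $\ph_{a,b}$ of type $S$ vanish for all $S\neq\{2\}$ of odd
cardinality.

One has $\ph_{a,b}=\bigotimes\ph_p$ with $\ph_p(x)=\one_{a+\Z_p}(x)\,e_p(bx)$.
Let $\ph_p^+$ and $\ph_p^-$ be the even and odd parts of $\ph_p$. The component
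of type $S$ is
$\bigotimes_{p\in S}\ph_p^-\otimes\bigotimes_{p\notin S}\ph_p^+$.
The function $\ph_p$ is even or odd if and only if $2a$ and $2b$ are in $\Z_p$,
and then $\ph_p(-x)=e_p(-2ab)\,\ph_p(x)$. Therefore:

-- for $p$ odd, one has $\ph_p^+\neq0$, and $\ph_p^-\neq0$ exactly when $p$
divides $d$;

-- one has $\ph_2^+=0$ exactly when $d$ is odd.

\noindent
If $d$ is a power of $2$, only the types $S\subset\{2\}$ occur. If $d$ is a
power of an odd prime $p$, only the types $\{2\}$ and $\{2,p\}$ occur. In both
cases $\theta'_{a,b}$ is in $R_3$.

If $d$ is even and has an odd prime factor $p$, the type $\{p\}$ occurs. If $d$
is odd and has two distinct prime factors $p$ and $p'$, the type $\{2,p,p'\}$
occurs. In both cases $\theta'_{a,b}$ is not in $R_3$.
\end{proof}

\subsection{Pythagorean quadruples}

A Pythagorean quadruple is a pair $(x,n)\in\Z^3\times\Z$ with $n\geq1$ and
$x_1^2+x_2^2+x_3^2=n^2$. The equation does not see the sign of $n$, but the
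inequality does. The next lemma says that the distribution of these quadruples
in residue classes does not see this sign at any odd prime.

\begin{Lem}\label{lempyth}
Let $M=p^kM'$, where $p$ is an odd prime not dividing $M'$. Let $\epsilon$ be
congruent to $-1$ mod $p^k$ and to $1$ mod $M'$. For $\xi\in(\Z/M\Z)^3$ and
$\nu\in\Z/M\Z$, the number of Pythagorean quadruples
$(x,n)\equiv(\xi,\nu)$ {\rm mod} $M$ with $n\leq X$ has the form
$\delta(\xi,\nu)\,X^2+o(X^2)$, and one has
$$
\delta(\xi,\epsilon\nu)=\delta(\xi,\nu).
$$
\end{Lem}

\begin{proof}
We use the classical parametrization by pairs of Gaussian integers. The map
$$
H(x,n):=\begin{pmatrix}n+x_3&x_1+ix_2\\x_1-ix_2&n-x_3\end{pmatrix}
$$
identifies $\Z^4$ with the Hermitian matrices over $\Z[i]$ of even trace. The
Pythagorean quadruples correspond to those which are positive semidefinite of
rank one. Since $\Z[i]$ is principal, such a matrix can be written
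$$
H=c\,ww^*\qquad\text{with $c>0$ and $w\in\Z[i]^2$ a primitive column vector.}
$$
The vector $w$ is unique up to the four units. If $u$ is a row vector over
$\Z[i]$ with $uw=1$, then $c=uHu^*$, so $c$ is an integer. One has
$2n=c\,\|w\|^2$.

For a fixed $c$, consider the condition
\begin{equation}\label{cond}
c\,ww^*=H(x,n)\quad\text{for some $(x,n)\in\Z^4$ congruent to $(\xi,\nu)$ mod $M$.}
\end{equation}
It depends only on $w$ mod $2M$. Call a class mod $2M$ unimodular if its two
entries generate the unit ideal of $\Z[i]/2M$. Primitive vectors lie in
unimodular classes. By M\"obius inversion over the ideals prime to $2M$, each
unimodular class contains $\kappa Y^2+o(Y^2)$ primitive vectors with
$\|w\|^2\leq Y$, where $\kappa$ depends only on $M$. Moreover the number of all
non-zero $w$ with $\|w\|^2\leq Y$ is $O(Y^2)$, uniformly for $Y>0$.
Taking $Y=2X/c$ and summing over $c$ by dominated convergence, we get the
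asymptotic formula, with
$$\textstyle
\delta(\xi,\nu)=\kappa\sum\limits_{c\geq1}c^{-2}\,N_c(\xi,\nu).
$$
Here $N_c(\xi,\nu)$ is the number of unimodular classes satisfying \eqref{cond}.

By the Chinese remainder theorem, \eqref{cond} splits into a condition mod $2M'$
and the condition $c\,ww^*\equiv H(\xi,\nu)$ mod $p^k$. Since $p$ is odd, there
exists $\lambda\in\Z[i]$ with $\lambda\overline\lambda\equiv-1$ mod $p^k$.
The map
$$
(w_1,w_2)\longmapsto\lambda\,(-\overline w_2,\overline w_1)
$$
permutes the unimodular classes mod $p^k$. It changes $ww^*$ into
$ww^*-\operatorname{tr}(ww^*)\,I$, and hence $H(\xi,\nu)$ into $H(\xi,-\nu)$.
This gives $N_c(\xi,\epsilon\nu)=N_c(\xi,\nu)$ for all $c$.
\end{proof}

\subsection{Proof of Proposition \ref{prothree}}\label{secprothree}

\begin{proof}
The function $\ph_{\frac12,\frac12}$ has type $\{2\}$. By Jacobi's formula
\eqref{jacobi} and Lemma \ref{lemirr}, one has $D_\ph\in R_3$ for all $\ph$ of
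type $\{2\}$.

Conversely, assume that $\ph$ is odd and that $D_\ph=\theta_\Phi$ with
$\Phi\in\Sc(\Q^3)$. Let $p$ be an odd prime. Dilations preserve parities, so we
can assume that $\ph$ is supported in $\Z$ and $\Phi$ in $\Z^3$. Let $M$ be a
common period of $\ph$ and $\Phi$ divisible by $p$. The coefficients of
$q^{n^2}$ give
$$\textstyle
2n\,\ph(n)=\sum\limits_{x\in\Z^3,\;\|x\|=n}\Phi(x)\qquad\text{for all $n\geq1$.}
$$
Sum over the integers $n\leq X$ congruent to $\nu$ mod $M$, divide by $X^2$, and
let $X\to\infty$. We obtain
$$\textstyle
\ph(\nu)=M\sum\limits_{\xi\in(\Z/M\Z)^3}\Phi(\xi)\,\delta(\xi,\nu).
$$
By Lemma \ref{lempyth}, one has $\ph(\epsilon\nu)=\ph(\nu)$ for all $\nu$. This
says that $\ph$ is even at $p$. Being odd, and even at all odd primes, $\ph$ has
type $\{2\}$.
\end{proof}

\section{Quaternion algebras}\label{chaquat}

\begin{quotation}
The prime $2$ is special in Proposition \ref{prothree} because it is the prime
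where Hamilton's quaternions ramify. We now obtain the other types from the
other definite quaternion algebras.
\end{quotation}

\subsection{Proof of Theorem \ref{thm2}}

We refer to \cite{Vi} for the standard facts on quaternion algebras.

\begin{Prop}\label{proquat}
Let $B$ be a definite quaternion algebra over $\Q$, and $S$ the set of primes
where it ramifies. Let $V\subset B$ be the space of elements of trace zero, let
$v\in V$ be non-zero, and endow $V$ with the form $Q(x):=\Nrd(x)/\Nrd(v)$.
Then $D_\ph\in\Theta(V)$ for all $\ph$ of type $S$.
\end{Prop}

The proof occupies Sections \ref{secaverage} and \ref{seclocal}. We first give
the two consequences that we need.

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $\theta'_{a,b}$ is a finite sum of series $D_\ph$, where $\ph$ has
a type $S$ of odd cardinality. Each such $S$ is the set of ramified primes of a
definite quaternion algebra. Since $Q(v)=1$, the corresponding space $V$ is
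isometric to $\langle1,r,s\rangle$ for some positive integers $r,s$.
Apply Proposition \ref{proquat} and Lemma \ref{lemstable}.$a$.
\end{proof}

\begin{Cor}\label{coreta}
If $t>0$ is a sum of three rational squares, then $\eta(t\tau)^3$ belongs to
$R_3$.
\end{Cor}

\begin{proof}
Take Hamilton's quaternions, so that $S=\{2\}$, and take $v$ of norm $t$. We get
$\eta(\tau)^3\in\Theta(\langle\frac1t,\frac1t,\frac1t\rangle)$. Now replace
$\tau$ by $t\tau$.
\end{proof}

\subsection{An average of theta series}\label{secaverage}

By Lemma \ref{lemirr}, it is enough to find one non-zero $\ph$ of type $S$ with
$D_\ph\in\Theta(V)$. We average theta series against a character of the spinor
norm.

Let $K:=\Q(v)$. This is an imaginary quadratic field. Let $\chi_p(r):=(r,v^2)_p$
be the Hilbert symbol, so that $\prod_p\chi_p(r)=1$ for all rational $r>0$.
The algebraic group $G:=B^*/\Q^*$ acts on $V$ by conjugation, and the quotient
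$G(\Q)\backslash G(\A)$ is compact. The stabilizer of a non-zero $x\in V$ is the
torus $T_x:=\Q(x)^*/\Q^*$. We write $T:=T_v$, $T_p:=T(\Q_p)$, $G_p:=G(\Q_p)$ and
$V_p:=V\otimes\Q_p$. Set
$$\textstyle
\eps_p(g):=\chi_p(\Nrd g)\quad\text{for $g\in G_p$},
\qquad\text{and}\qquad\eps:=\prod_p\eps_p .
$$
The character $\eps$ of $G(\A)$ is trivial on $G(\Q)$ and on $T(\A)$.
The map $g\mapsto g^{-1}vg$ identifies $T_p\backslash G_p$ with the sphere
$\{y\in V_p\mid Q(y)=1\}$. Thus $\eps_p$ can be seen as a locally constant
function on this sphere, equal to $1$ at $v$.

Fix a maximal order $\Oc$ of $B$. Fix a finite set of primes
$P\supset S\cup\{2\}$ such that $v\in\Oc_p^*$ for all $p\notin P$.
We define $\Phi=\bigotimes\Phi_p\in\Sc(V)$ as follows.

-- For $p\notin P$, take $\Phi_p:=\one_{\Oc_p\cap V_p}$.

-- For $p\in P$, take $\Phi_p:=\one_{U_p}$. Here $U_p$ is a compact open
neighborhood of $v$ in $V_p$ on which $Q$ does not vanish, and such that
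$\eps_p=1$ on the intersection of $U_p$ with the sphere.

\noindent
The average we need is
$$
F:=\int_{G(\Q)\backslash G(\A)}\eps(g)\sum_{x\in V}\Phi(g^{-1}xg)\,q^{Q(x)}\;dg .
$$
The integrand is locally constant in $g$. So this integral is a finite sum, and
$F$ belongs to $\Theta(V)$. For $n\in\Q_p^*$, we also introduce the local
integral
$$
I_p(n):=\int_{T_p\backslash G_p}\eps_p(g)\,\Phi_p(n\,g^{-1}vg)\,dg .
$$
For $p\notin P$, the Haar measures give volume $1$ to the image of $\Oc_p^*$ in
$G_p$ and to the maximal compact subgroup of $T_p$.

\begin{Lem}\label{lemunfold}
There is a constant $C>0$ such that
$$\textstyle
F=C\sum\limits_{n\in\Q,\;n>0}\big(\prod_pI_p(n)\big)\,q^{n^2}.
$$
\end{Lem}

\begin{proof}
There is no constant term since $\Phi(0)=0$. Let $t=Q(x)$ with $x\in V$
non-zero. By the Skolem--Noether theorem, the vectors of $V$ of norm $t$ form a
single orbit of $G(\Q)$. Hence the coefficient of $q^t$ in $F$ is
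$$
\int_{T_x(\Q)\backslash G(\A)}\eps(g)\,\Phi(g^{-1}xg)\,dg .
$$
Assume that $t$ is not a square. Then $\Q(x)$ is not isomorphic to $K$, so some
prime $p$ is split in $\Q(x)$ and inert in $K$. There is then an element
$h\in T_x(\Q_p)$ with $\eps(h)=-1$. The change of variable $g\mapsto hg$ shows
that the integral vanishes.

Assume that $t=n^2$ with $n>0$, and take $x=nv$. Since $\eps$ is trivial on
$T(\A)$, the integral is $C\prod_pI_p(n)$, where $C$ is the volume of
$T(\Q)\backslash T(\A)$.
\end{proof}

\subsection{The local integrals}\label{seclocal}

\begin{Lem}\label{lemlocal}
For $n\in\Q_p^*$, set $\ph_p(n):=\chi_p(n)\,|n|_p\,I_p(n)$.\\
$a)$ For $p\notin P$, the function $\ph_p$ is the restriction of
$\one_{\Z_p}$.\\
$b)$ For $p\in P$, it is non-zero and locally constant, with compact support in
$\Q_p^*$.\\
$c)$ It is odd for $p\in S$, and even for $p\notin S$.
\end{Lem}

\begin{proof}
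$a)$ Here $B_p$ is the matrix algebra and $K_p$ is unramified, with ring of
integers $\Z_p[v]$. Write $\chi:=\chi_p(p)$ and $k:=v_p(n)$.
The maximal orders $g\Oc_pg^{-1}$ are the vertices of the tree of
$\mathrm{PGL}_2(\Q_p)$. Those that contain $v$ form a subtree $Y$ on whose
vertices $T_p$ acts transitively. It is a point if $\chi=-1$ and a line if
$\chi=1$.

A vertex at distance $j$ from $Y$ meets $K_p$ in $\Z_p+p^j\Z_p[v]$. It therefore
contains $nv$ if and only if $j\leq k$. At such a vertex $\eps_p$ takes the value
$\chi^j$. For $j\geq1$, there are $(p-\chi)\,p^{j-1}$ vertices at distance $j$
above a given vertex of $Y$. Hence $I_p(n)=0$ for $k<0$, while for $k\geq0$
$$\textstyle
I_p(n)=1+\sum\limits_{j=1}^k\chi^j\,(p-\chi)\,p^{j-1}=(\chi p)^k .
$$

$b)$ If $I_p(n)\neq0$, then $n^2$ lies in the compact subset $Q(U_p)$ of
$\Q_p^*$. The set $U_p$ is stable under multiplication by the units close to
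$1$, so $I_p$ is locally constant. Our choice of $U_p$ gives $I_p(1)>0$.

$c)$ Choose $\iota\in B^*$ with $\iota v=-v\iota$, and let
$\beta:=\iota^2\in\Q^*$. The algebra $B$ ramifies at $p$ exactly when
$\chi_p(\beta)=-1$. The map $g\mapsto\iota g$ preserves the measure on
$T_p\backslash G_p$ and changes the sign of $g^{-1}vg$. Since
$\Nrd\iota=-\beta$, we get $I_p(-n)=\chi_p(-\beta)\,I_p(n)$. That is,
$\ph_p(-n)=\chi_p(\beta)\,\ph_p(n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proquat}]
Extend $\ph_p$ to $\Q_p$ by continuity. By Lemma \ref{lemlocal}, the product
$\ph:=\bigotimes\ph_p$ is a non-zero element of $\Sc(\Q)$ of type $S$. It is odd
because $|S|$ is odd. For a rational $n>0$, the product formulas for $\chi_p$
and $|\cdot|_p$ give $\prod_pI_p(n)=n\,\ph(n)$. By Lemma \ref{lemunfold}, one has
$F=\frac C2D_\ph$. Hence $D_\ph\in\Theta(V)$, and Lemma \ref{lemirr} applies.
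\end{proof}

\section{Multiples of $\tau$}\label{chamult}

\begin{quotation}
We prove the three parts of Theorem \ref{thm3}, in reverse order.
\end{quotation}

\subsection{Cubic denominators}

\begin{proof}[Proof of Theorem \ref{thm3}.$c$]
Multiplication by a Hamilton quaternion of norm $n$ shows that
$\langle n,n,n,n\rangle$ is isometric to $\langle1,1,1,1\rangle$. Hence $R_4$ is
stable under $\tau\mapsto n\tau$.

Set $t:=1$ if $n$ is a sum of three squares, and $t:=2$ otherwise. By Legendre's
theorem, both $t$ and $t/n$ are sums of three rational squares. By Corollary
\ref{coreta}, the function $\theta_{a,b}(\tau)\,\eta(t\tau/n)^3$ is in $R_4$.
Therefore so is $\theta_{a,b}(n\tau)\,\eta(t\tau)^3$. By the same corollary,
$\eta(t\tau)^3$ is in $R_3$.
\end{proof}

\subsection{Quadratic denominators}

We use forms of weight one that come from two imaginary quadratic fields at
once. This phenomenon was discovered by Hecke \cite{He}. We write $N$ for the
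norm.

\begin{Lem}\label{lemtwo}
If $K_1$ and $K_2$ are distinct imaginary quadratic fields, then
$\Theta(K_1,N)\cap\Theta(K_2,N)\neq0$.
\end{Lem}

\begin{proof}
By a theorem of Tate \cite[\S6]{Se}, every continuous homomorphism from
$\mathrm{Gal}(\overline\Q/\Q)$ to $\mathrm{PGL}_2(\C)$ lifts to
$\mathrm{GL}_2(\C)$. Apply this to an embedding of the group
$\mathrm{Gal}(K_1K_2/\Q)\simeq(\Z/2\Z)^2$. The lift is irreducible, and it
becomes reducible over each $K_j$. So it is induced from a ray class character
$\psi_j$ of $K_j$, for $j=1$ and for $j=2$. The two $L$-series $L(s,\psi_j)$
therefore coincide. Let $M$ be a common multiple of the two conductors and of
the two discriminants. Summing over the integral ideals of $K_j$, we get a
non-zero series
$$\textstyle
f:=\sum\limits_{N\g a\,\equiv\,1\ {\rm mod}\ M}\psi_j(\g a)\,q^{N\g a}
$$
which does not depend on $j$.

The ideals in this sum lie in the principal genus, so their classes are squares.
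Each square class contains a fractional ideal $\g c=\g b/\overline{\g b}$ prime
to $M$, of norm $1$. The contribution of this class to $f$ is a multiple of
$\sum\psi_j(\alpha\g c)\,q^{N\alpha}$, where $\alpha\in\g c^{-1}$ and
$N\alpha\equiv1$ mod $M$. The coefficient is periodic in $\alpha$ modulo
$M\g c^{-1}$. Hence $f\in\Theta(K_j,N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}.$b$]
By assumption $\langle1,1,1\rangle\simeq\langle n\rangle\oplus W$, where $W$ is a
binary space of determinant $n$. Thus
$\theta_{a,b}(n\tau)\,\Theta(W)\subset R_3$, and it suffices to show that
$R_2\cap\Theta(W)\neq0$.

The indefinite quaternary space $\langle1,1\rangle\oplus(-W)$ has determinant
$n$. It is isotropic over $\Q_p$ when $n$ is not a square in $\Q_p$. When $n$ is
a square in $\Q_p$ it is also isotropic, since Witt cancellation then gives
$W\simeq\langle1,1\rangle$ over $\Q_p$. By the Hasse--Minkowski theorem,
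$\langle1,1\rangle$ and $W$ represent a common rational number $t>0$. They are
then isometric to $(\Q(i),tN)$ and $(\Q(\sqrt{-n}),tN)$. Apply Lemma
\ref{lemtwo} and replace $\tau$ by $t\tau$.
\end{proof}

\subsection{Linear denominators}

\begin{proof}[Proof of Theorem \ref{thm3}.$a$]
Since $R_1$ and $R_2$ are stable under $\tau\mapsto\tau/s^2$, we can assume that
$n>1$ is squarefree. Let $K:=\Q(\sqrt{-n})$. A non-zero element of $R_1$ is a
series $\theta_\ph$ with $\ph\in\Sc(\Q)$ even and non-zero. One has
$$\textstyle
\theta_\ph(\tau)\,\theta_{1/\ell,0}(n\tau)=\sum\limits_{w\in K}\Phi(w)\,q^{Nw},
\qquad\Phi(x+y\sqrt{-n}):=\ph(x)\,\one_{\frac1\ell+\Z}(y).
$$
The exponents that occur in $R_2$ are sums of two rational squares. We will find
a non-zero coefficient of this product whose exponent has odd valuation at a
prime congruent to $3$ mod $4$. We use the fact that every ray class of $K$
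contains infinitely many primes of degree one.
\medskip

\noindent\textbf{First step: a point with largest denominator.}
For $w\in K$, let $m(w)$ be the least positive integer such that
$m(w)\,w\in\Oc_K$. For $w=x+y\sqrt{-n}$ in the support of $\Phi$, it is the least
common multiple of $\ell$ and the denominator of $x$. Let $m$ be its maximum on
this support, attained for $x=x_0$. Let $M$ be a multiple of $4nm$ such that
$\Phi$ is periodic under $M\Oc_K$.

Choose $y_0\in\frac1\ell+\Z$ such that, for each prime $p\neq\ell$ dividing $M$,
\begin{equation}\label{choicey}
y_0\equiv1\ {\rm mod}\ p\ \text{ if }v_p(x_0)>0,
\qquad y_0\equiv0\ {\rm mod}\ p\ \text{ if }v_p(x_0)\leq0 .
\end{equation}
Set $w_0:=x_0+y_0\sqrt{-n}$, so that $\Phi(w_0)\neq0$. The valuation of
$N(mw_0)$ at $p$ is $v_p(n)$ in the first case and $0$ in the second. It is $0$
at the inert prime $\ell$. Hence $(mw_0)=\g a\g c$, where $\g a$ is a product of
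distinct ramified primes and $\g c$ is prime to $M$.
\medskip

\noindent\textbf{Second step: two auxiliary primes.}
Since $K\neq\Q(i)$, there is a prime ideal $\g q$ of degree one, prime to $M$,
with $N\g q\equiv3$ mod $4$. We can choose it so that every generator $u$ of
$\overline{\g q}/\g q$, if there is any, satisfies
\begin{equation}\label{choiceq}
u\,mw_0\not\equiv mw_0\quad\text{and}\quad
u\,mw_0\not\equiv-m\overline w_0\qquad{\rm mod}\ \ell .
\end{equation}
Indeed, suppose that $\overline{\g q}/\g q=(u)$. Then $Nu=1$. As $K$ has at most
$6$ units, condition \eqref{choiceq} excludes at most $12$ values of $u$ mod
$\ell$, among the $\ell+1\geq14$ elements of norm one in $\Oc_K/\ell$.
Let $\alpha\in\Oc_K$ be prime to $M$ and congruent to $1$ mod $4$. Replace
$\g q$ by a prime of degree one in the ray class of $\alpha\g q$ mod $M$. This
keeps $N\g q$ mod $4$, and multiplies $u$ mod $\ell$ by
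$\overline\alpha/\alpha$. By Hilbert's Theorem 90, this factor can be any
element of norm one.

Now choose a prime $\g p$ of degree one, prime to $M\,N\g q$, in the ray class
of $\g c/\g q$ mod $M^2$. We obtain an element $w\in K$ such that
$$
(mw)=\g a\g p\g q\qquad\text{and}\qquad w\equiv w_0\ {\rm mod}\ M\Oc_K .
$$
Then $\Phi(w)\neq0$, and $t:=Nw$ has valuation $1$ at the prime $N\g q$.
\medskip

\noindent\textbf{Third step: the coefficient of $q^t$.}
Let $w'$ be in the support of $\Phi$, with $Nw'=t$. The number
$(m(w')/m)^2\,N(\g a\g p\g q)$ is an integer, and $N(\g a\g p\g q)$ is
squarefree. So $m$ divides $m(w')$, and $m(w')=m$ by maximality. The ideal
$(mw')$ is therefore the product of $\g a$, one of $\g p,\overline{\g p}$, and
one of $\g q,\overline{\g q}$. The involution $w'\mapsto-\overline{w'}$ preserves
$\Phi$ and exchanges $\g p$ and $\overline{\g p}$. So the coefficient of $q^t$ is
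twice the sum of $\Phi(w')$ over the following two cases.

-- \emph{Case $(mw')=\g a\g p\overline{\g q}$.} Then $w'=uw$, where $u$ generates
$\overline{\g q}/\g q$. The elements $mw'$ and $mw$ have the same norm, and their
coordinates along $\sqrt{-n}$ are both congruent to $m/\ell$ mod $\ell$. Hence
$mw'$ is congruent to $mw$ or to $-m\overline w$ mod $\ell$. This contradicts
\eqref{choiceq}.

-- \emph{Case $(mw')=\g a\g p\g q$.} Then $w'=\zeta w$ for a root of unity
$\zeta$. Write $w=x+y\sqrt{-n}$. One has $\zeta\neq-1$, since
$-y\notin\frac1\ell+\Z$. If $n=3$ and $\zeta\neq\pm1$, the coordinate of
$\zeta w$ along $\sqrt{-3}$ is $(\pm x\pm y)/2$. By \eqref{choicey} for $p=2$,
and because $4$ divides $M$, it is not in $\Z_2$, so it is not in
$\frac1\ell+\Z$. Hence $\zeta=1$.

The coefficient of $q^t$ is thus $2\,\Phi(w)\neq0$, whereas $t$ is not a sum of
two rational squares. The product $\theta_\ph(\tau)\,\theta_{1/\ell,0}(n\tau)$ is
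not in $R_2$.
\end{proof}

\end{document}
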